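# A short proof of the classification of minimum-weight parity checks of second-order BiD codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain and Natarajan proved that, for $m\ge4$, the dual of the second-order BiD code of length $3^m$ has minimum distance $6$ and exactly $m2^{m-2}3^{m-1}$ words of that weight. Their proof relies on computer searches. We give a one-page proof that uses only arithmetic in $\mathbb F_4$ and the pigeonhole principle. It treats all weights up to $6$ together and also settles the exceptional case $m=3$. As a separate complement, we determine the least odd weight in the dual code.

## 1. Introduction

Write $\mathbb F_4=\{0,1,\omega,\omega^2\}$, where $1+\omega+\omega^2=0$. A binary word $f=(f_a)_{a\in\mathbb Z_3^m}$ has Fourier coefficients
$$\hat f_k=\sum_a f_a\,\omega^{a\cdot k}\qquad(k\in\mathbb Z_3^m).$$
The second-order BiD code $\mathrm{BiD}(m,2,2)$ consists of the words with $\hat f_k=0$ whenever the Hamming weight of $k$ is not $2$ [1, 2]. By the standard duality for these codes [1, Lemma 27], its dual is
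$$C_m=\{f:\ \hat f_k=0\text{ for every }k\text{ of Hamming weight }2\}.$$
We use nothing about the code beyond this description.

Put $T=\{1,\omega,\omega^2\}$. Identify $a\in\mathbb Z_3^m$ with $(\omega^{a_1},\dots,\omega^{a_m})\in T^m$, and identify a word with its support $A\subseteq T^m$. Then $A\in C_m$ if and only if
$$\sum_{x\in A}x_i^{\,p}x_j^{\,q}=0\qquad\text{for all } i\ne j\text{ and } p,q\in\{1,2\}.\tag{1}$$
We call such a set a *check*.

A *prism* is a six-point subset of $T^m$ that, after a permutation of coordinates, has the form $P\times D$. Here $P\subset T$ has two elements, and $D\subset T^{m-1}$ consists of three points that take all three values in each coordinate.

**Theorem** (Jain and Natarajan [3, Theorem 3.4 and appendix]). *For $m\ge4$, the nonempty checks with at most six points are exactly the prisms. Hence $C_m$ has minimum distance $6$ and exactly $m2^{m-2}3^{m-1}$ words of weight $6$.*

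In the polynomial notation of [3], the prism $\{\omega,\omega^2\}\times\{(c,\dots,c):c\in T\}$ is
$$(X_1+X_1^2)(1+X_2\cdots X_m+X_2^2\cdots X_m^2).$$
All other prisms arise from this one by permuting coordinates and applying, in each coordinate, one of the six permutations $t\mapsto ct^{\pm1}$ of $T$. So the statement above includes the description in [3] of the minimum-weight words as a single orbit.

**Previous work.** The only earlier proof I know is that of [3]. It has three parts:

1. Weights $2$, $3$ and $4$ are excluded by separate arguments about the columns of a ternary matrix.
2. Weight $5$ is excluded by a computer search for cliques in a graph on $81$ vertices.
3. Weight $6$ is classified by computer searches for cliques in a graph on $243$ vertices. The words are then reconstructed from the cliques and counted.

That paper also shows that $C_3$ has minimum distance $5$, and reports a verification concerning its $54$ minimum-weight words. The subsequent paper [4] studies the automorphism groups of these codes.

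**What is new.** The Theorem is due to [3]; the contribution here is its proof. We add up the points of a check as vectors in $\mathbb F_4^m$ and ask which coordinates of the sum vanish. This replaces all three parts above and needs no machine computation. Sections 2 and 3 contain the whole proof.

Section 4 is not needed for the Theorem. It derives the case $m=3$ by hand, and proves that the least odd weight in $C_m$ is the least odd integer that is at least $m+2$. To my knowledge the latter result is new.

## 2. Slices

Let $A\subseteq T^m$, and put
$$w=|A|,\qquad s=\sum_{x\in A}x\in\mathbb F_4^m.$$
The three *slices in direction $i$* are the possibly empty sets $\{x\in A:x_i=c\}$ for $c\in T$. The following lemma is a dual form of the three-way decomposition of BiD codes in [2]. We prove it directly.

**Lemma.** *$A$ is a check if and only if, for every $i$, the sum of each slice in direction $i$ agrees with $s$ outside coordinate $i$.*

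*Proof.* Squaring (1) doubles $(p,q)$ modulo $3$, so it suffices to take $q=1$. Fix $i\ne j$, and let $u_c$ be the sum of $x_j$ over the slice $x_i=c$. The equations for $p=1,2$ are
$$u_1+\omega u_\omega+\omega^2u_{\omega^2}=0,\qquad u_1+\omega^2u_\omega+\omega u_{\omega^2}=0.$$
They are independent, and their solutions are exactly $u_1=u_\omega=u_{\omega^2}$. The common value is then $u_1+u_\omega+u_{\omega^2}=s_j$, since $3=1$ in $\mathbb F_4$. ∎

In particular, for a slice of a check in direction $i$, and for every $j\ne i$:

- **(S0)** If the slice is empty, then $s_j=0$.
- **(S1)** If it is a singleton $\{x\}$, then $s_j=x_j\ne0$.
- **(S2)** If it is a pair $\{x,y\}$, then $x_j+y_j=s_j$. So $x_j=y_j$ if $s_j=0$, and $\{x_j,y_j\}=T\setminus\{s_j\}$ otherwise.

Also, if the slices in direction $i$ have sizes $n_1,n_\omega,n_{\omega^2}$, then $s_i=n_1+n_\omega\omega+n_{\omega^2}\omega^2$. The only nontrivial $\mathbb F_2$-relation among $1,\omega,\omega^2$ is that their sum is zero. Hence, with congruences modulo $2$:

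- **(P)** We have $s_i=0$ if and only if $n_1\equiv n_\omega\equiv n_{\omega^2}$. If $s_i=1$, then $n_\omega\equiv n_{\omega^2}\equiv n_1+1\equiv w+1$.

## 3. Proof of the Theorem

Let $A$ be a check with $1\le w\le6$. In each direction, either some slice has at most one point, or all three slices are pairs.

**Case 1: all coordinates of $s$ are zero.** By (S1) and (S2), no slice is a singleton or a pair. So every direction has an empty slice. By (P), the other two slices have even size, hence size $0$ or at least $4$. Only one of them can be nonempty. Thus every coordinate is constant on $A$, so $A$ is a single point. This contradicts $s=0$.

**Case 2: some but not all coordinates of $s$ are zero.** Say $s_1\ne0$ and $s_2=0$. In direction $1$ there is no singleton, by (S1), and the slices are not all pairs, by (P). So one slice is empty, and (S0) gives $s=(s_1,0,\dots,0)$.

In each direction $i\ge2$, (S0) now excludes empty slices, and (S1) excludes singletons because $m\ge3$. So all three slices are pairs. By (S2), each pair has the form $P\times\{d\}$, where $P=T\setminus\{s_1\}$ and $d\in T^{m-1}$. Hence $A=P\times D$ with $|D|=3$. Since none of these slices is empty, $D$ takes all three values in each coordinate. Thus $A$ is a prism.

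**Case 3: no coordinate of $s$ is zero.** Dividing coordinate $j$ of every point by $s_j$ preserves (1), so we may assume $s=(1,\dots,1)$. By (S0), no slice is empty. Call the slices $x_i=\omega$ and $x_i=\omega^2$ *outer*.

*Suppose $w$ is even.* By (P), the outer slices have odd size. The two in direction $i$ contain at most five points together, so one is a singleton. By (S1), its point differs from $s$ in coordinate $i$ and nowhere else. The corresponding points for the other $m-1\ge3$ directions all lie in the slice $x_i=1$. This leaves at most three points for the two outer slices in direction $i$, so both are singletons. As this holds for every $i$, (S1) shows that $A$ contains all $2m\ge8$ points of $T^m$ at Hamming distance $1$ from $s$. This contradicts $w\le6$.

*Suppose $w$ is odd.* By (P), the outer slices have even size. Since $w\le5$ and no slice is empty, the sizes are $(n_1,n_\omega,n_{\omega^2})=(1,2,2)$ in every direction. By (S1), the singleton is $\{s\}$. So each direction splits the four points of $A\setminus\{s\}$ into two pairs. These $m$ splittings are distinct, because by (S2) two points paired in direction $i$ differ in every other coordinate. But four points can be split into two pairs in only three ways. This contradicts $m\ge4$.

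**Every prism is a check.** Let $A=P\times D$, and let $e$ be the sum of the two elements of $P$. Then $s=(e,0,\dots,0)$. A slice in direction $1$ is empty or of the form $\{c\}\times D$, so its sum vanishes outside coordinate $1$. A slice in any other direction has the form $P\times\{d\}$, so its sum is $s$. The Lemma applies.

**Counting prisms.** A prism has a unique coordinate that takes only two values. There are $m$ choices for this coordinate and $3$ choices for $P$. Label the three points of $D$ by their values in the first remaining coordinate. Each of the other $m-2$ coordinates is then an arbitrary permutation of $T$. So the number of prisms is
$$3m\cdot6^{m-2}=m\,2^{m-2}3^{m-1}.\qquad\blacksquare$$

## 4. Two complements

### The case $m=3$

**Proposition 1** (cf. [3]). *$C_3$ has minimum distance $5$ and exactly $54$ words of weight $5$.*

*Proof.* Run the argument of Section 3 with $m=3$ and $1\le w\le5$. Case 1 is impossible as before, and Case 2 forces $w=6$. So $s\in T^3$, and we rescale to $s=(1,1,1)$.

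If $w$ is even, then $w\le4$. All six outer slices are then singletons, which gives six distinct points, a contradiction.

So $w$ is odd. As before, $A=\{s\}\cup B$, where $B$ consists of four points of the cube $\{\omega,\omega^2\}^3$. Now all three splittings of $B$ occur, so any two of its points differ in exactly two coordinates. Hence $B$ is one of the two parity classes of the cube. Conversely, both classes give checks with sum $s$, by the Lemma. Undoing the rescaling gives two checks for each of the $27$ values of $s$. ∎

### Checks of odd weight

The all-ones word is not in $\mathrm{BiD}(m,2,2)$, yet it satisfies every check of even weight. Jain and Natarajan observe that their weight-$6$ checks fail to exclude this word, and they suggest adding further low-weight checks to their decoder. The next result gives the exact weight needed to exclude it. The lower bound is an orthogonality argument in the style of Berlekamp's "oddtown" theorem. The construction extends the weight-$5$ word of [3].

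**Proposition 2.** *For $m\ge3$, the least odd weight in $C_m$ is $m+2$ if $m$ is odd and $m+3$ if $m$ is even. In particular, every parity-check matrix of $\mathrm{BiD}(m,2,2)$ has a row of weight at least $m+2$.*

*Proof.* Let $A$ be a check of odd size $w$. Give $\mathbb F_4^A$ the nondegenerate Hermitian form $\langle g,h\rangle=\sum_{x\in A}g(x)h(x)^2$. The coordinate functions $\xi_i(x)=x_i$ are orthonormal, by (1) and because $\sum_{x\in A} x_i^3=w=1$ in $\mathbb F_4$. So their orthogonal complement $U$ is nondegenerate and has dimension $w-m$.

Put $\eta_i=\xi_i^2+s_i\xi_i$. Then $\langle\eta_i,\xi_i\rangle=\sum_{x\in A}x_i^4+s_i=0$. By (1), $\eta_i$ is also orthogonal to $\xi_j$ and $\eta_j$ for $j\ne i$. So the $\eta_i$ are pairwise orthogonal vectors in $U$.

Since $\eta_i(x)=x_i(x_i+s_i)$, we have $\eta_i=0$ only if $\xi_i$ is constant. This happens for at most one $i$, because two nonzero constant functions are not orthogonal when $w$ is odd. So at least $m-1\ge2$ of the $\eta_i$ are nonzero. In a nondegenerate space of dimension $1$, nonzero vectors are never orthogonal. Hence $\dim U\ge2$, that is, $w\ge m+2$.

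For the construction, take $(1,\dots,1)$, $(\omega,\dots,\omega)$, and the $m$ points with one coordinate $\omega$ and all others $\omega^2$. If $m$ is even, add $(\omega^2,\dots,\omega^2)$. In any two coordinates, the pattern $(1,1)$ and the four patterns in $\{\omega,\omega^2\}^2$ each occur an odd number of times, and no other pattern occurs. So each sum in (1) equals
$$1+(\omega^p+\omega^{2p})(\omega^q+\omega^{2q})=1+1=0.$$
This set is therefore a check of the stated size. ∎
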